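\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,euscript,enumitem}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\EuScript{A}}
\newcommand{\cB}{\EuScript{B}}
\newcommand{\cC}{\EuScript{C}}
\newcommand{\cD}{\EuScript{D}}
\newcommand{\cG}{\EuScript{G}}
\newcommand{\cH}{\EuScript{H}}
\newcommand{\cP}{\EuScript{P}}
\newcommand{\cT}{\EuScript{T}}
\newcommand{\cV}{\EuScript{V}}
\newcommand{\cW}{\EuScript{W}}
\newcommand{\U}{\EuScript{U}}
\newcommand{\K}{\mathrm{K}}
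\newcommand{\D}{\mathrm{D}^{\mathrm b}}
\newcommand{\Mot}{\mathrm{Mot}_k}
\newcommand{\dgcat}{\mathrm{dgCat}_k}
\newcommand{\Ex}{\mathrm{Ex}^{\mathrm{fin}}_k}
\newcommand{\PFr}{\mathrm{PFr}_k}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\id}{id}

\title{Localising motives of Ext-finite exact categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the $\infty$-category of localising motives over a field is a Dwyer--Kan localisation of the category of ordinary exact categories with finite-dimensional total Ext-groups, and that every fibre sequence of motives comes from a Keller sequence of such categories. In particular, over any finite field there are exact categories with finite Hom- and Ext-groups whose K-groups are prescribed arbitrarily. The main tool is a non-zero proper dg category with vanishing motive, which we construct over every field from a quiver with three vertices.
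\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Algebraic K-theory and Hochschild homology are localising invariants: they turn Verdier quotients of dg categories into fibre sequences. Over a field $k$, the invariants of this kind which preserve filtered colimits all factor through a single functor
\[ \U\colon \dgcat \to \Mot \]
to the stable $\infty$-category of localising motives \cite{Tab08,CT11,BGT13}. Ramzi, Sosnilo and Winges \cite{RSW25} showed that $\Mot$ is obtained from $\dgcat$ simply by inverting the functors which $\U$ sends to equivalences, the \emph{motivic equivalences}.

K-theory was however first defined for exact categories \cite{Qui73}. Harpaz and Marlowe \cite{HM26} have recently identified a class of localisation sequences intrinsic to that setting, the \emph{Keller sequences}, and shown that they become Verdier sequences on derived categories. This raises two questions. How much of $\Mot$ can be seen from the exact categories of classical algebra and geometry? And how many of its fibre sequences are accounted for by Keller sequences?

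The exact categories we have in mind are the \emph{Ext-finite} ones: ordinary $k$-linear exact categories in which $\bigoplus_{n\ge0}\Ext^n(x,y)$ is finite-dimensional for all objects $x$ and $y$. Vector bundles on a projective scheme form an example, as do the finite-dimensional representations of a quiver. Over a finite field these are the categories to which one attaches Hall algebras, and one might expect their K-theory to be tightly constrained. Indeed, if such a category is abelian of finite length, then by d\'evissage its K-theory is a sum of K-theories of finite fields \cite{Qui73,Sch06}. What remains of d\'evissage beyond abelian categories is an old question \cite[1.11.1]{TT90}. Some new phenomena are known to occur: vector bundles on a nodal curve have non-zero $\K_{-1}$, which is the starting point of \cite{Nee21}.

Our main result is that Ext-finiteness imposes no constraint at all, either on motives or on the spaces of maps between them. Let $\Ex$ be the category of small Ext-finite exact categories and $k$-linear exact functors.

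\begin{theorem*}[Theorem \ref{thm:main}]
For every field $k$, the functor $E\mapsto \U(\D(E))$ exhibits $\Mot$ as the Dwyer--Kan localisation of $\Ex$ at the motivic equivalences. In particular, every localising motive is the motive of an Ext-finite exact category.
\end{theorem*}

The second question also has the strongest possible answer.

\begin{theorem*}[Theorem \ref{thm:keller}]
Every fibre sequence in $\Mot$ is equivalent to the image of a Keller sequence of Ext-finite exact categories.
\end{theorem*}

Specialising to K-theory we obtain:

\begin{corollary*}[Corollary \ref{cor:K}]
Every $\K(k)$-module spectrum is the non-connective K-theory of an Ext-finite exact category. In particular, given any abelian groups $(A_n)_{n\in\mathbb Z}$ and any prime power $q$, there is an $\mathbb F_q$-linear exact category $E$ with all groups $\bigoplus_n\Ext^n(x,y)$ finite and with $\K_n(E)\cong A_n$ for every $n$.
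\end{corollary*}

The closest earlier results are the realisation theorems of \cite{RSW24,RSW25}, which follow a theme going back to Kan--Thurston \cite{KT76} and Thomason \cite{Tho95}. Their proofs, like Schlichting's construction of negative K-theory \cite{Sch06}, embed a given category in one which admits an Eilenberg swindle. That method is unavailable here, and not only because a swindle needs infinite sums. Call a dg category \emph{proper} if its mapping complexes have finite-dimensional total cohomology. An object with $\chi(x,x)\neq0$ has non-zero class in $\K_0$ of every proper category containing it, so in general there is no embedding into a proper category with vanishing motive.

We show instead that every dg category is, up to retracts, a Verdier \emph{quotient} of a proper category with vanishing motive (Proposition \ref{prop:factor}). Presenting a category as a quotient of a directed one is an idea taken from Efimov's work \cite{Efi20,Efi25}. On its own it leaves behind a sum of copies of the unit motive, and the new point is a way of cancelling these. Applied to the zero category, the construction yields a \emph{phantom}: a non-zero proper category with vanishing motive. Phantoms which are also smooth were constructed geometrically over $\mathbb C$ in \cite{GO13,Kra24}, and are much harder to find. Ours is not claimed to be smooth or finitely generated, but it is elementary and exists over every field.

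To pass from proper dg categories to ordinary exact categories, we attach copies of the phantom until a heart structure in the sense of Saunier \cite{Sau23} appears. Here the phantom plays the part of the acyclic groups in the proof of the Kan--Thurston theorem given in \cite{BDH80}.

\subsection*{Organisation}

In \S\ref{sec:prelim} we fix notation and state the results we quote. The dg categorical constructions occupy \S\ref{sec:proper}. We introduce frames, a variant of heart structures which is easy to propagate, in \S\ref{sec:frames}, analyse one explicit complex in \S\ref{sec:quiver}, and use it in \S\ref{sec:factor} to construct the phantom and a proper model for every motive. In \S\ref{sec:exact} we turn to exact categories. After converting frames into heart structures in \S\ref{sec:hearts}, we prove the two theorems in \S\ref{sec:main} and \S\ref{sec:keller}, and deduce the consequences for K-theory in \S\ref{sec:K}.

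\section{Preliminaries}\label{sec:prelim}

Throughout, $k$ is a field, and dg categories and ordinary exact categories are small and $k$-linear. Complexes are graded cohomologically. A complex is \emph{coconnective} if its cohomology vanishes in negative degrees. This property is preserved by extensions and, since $k$ is a field, by tensor products.

We write $\dgcat$ for the ordinary category of dg categories and dg functors, $\hom(x,y)$ for mapping complexes, and $\Tw(\cA)$ for the dg category of finite one-sided twisted complexes over $\cA$. Totalisation is a natural transformation $\Tw\Tw\Rightarrow\Tw$, so a dg functor $\cA\to\Tw(\cB)$ extends canonically to $\Tw(\cA)$. For a twisted complex $t$ and a finite-dimensional complex $V$ with a chosen homogeneous basis, there is a twisted complex $V\otimes t$, and such functors preserve it. When $\cC$ is pretriangulated, terms such as isomorphism, extension, retract and fibre refer to the triangulated category $H^0(\cC)$.

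A dg functor $p\colon\cC\to\cB$ of pretriangulated categories is a \emph{Karoubi projection} if the induced functor $H^0(\cC)/\ker p\to H^0(\cB)$ is fully faithful and its image is dense, meaning that every object is a retract of one in the image. The functor $\U$ inverts Morita equivalences and preserves filtered colimits, and it sends every Karoubi projection $p$ to a fibre sequence
\[ \U(\ker p)\to\U(\cC)\to\U(\cB). \]
It is therefore additive on semi-orthogonal decompositions. The unit $\mathbf 1=\U(k)$ is compact and corepresents non-connective K-theory \cite{CT11}.

We quote the following from \cite{RSW25}; see Appendix B there for the linear version, and \cite{Coh13} for the comparison with dg categories. We use it only to identify the localisation of $\dgcat$ with $\Mot$ and to represent its morphisms.

\begin{theorem}[Ramzi--Sosnilo--Winges]\label{thm:rsw}
The functor $\U$ exhibits $\Mot$ as the Dwyer--Kan localisation of $\dgcat$ at the motivic equivalences. Every morphism of $\Mot$ is equivalent, as an arrow, to $\U(f)$ for some dg functor $f$.
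\end{theorem}

For an ordinary exact category $E$, let $\D(E)$ be the Drinfeld quotient \cite{Dri04} of $\Tw(E)$ by the thick subcategory $\mathrm{Ac}$ generated by the exact sequences. This is strictly functorial in $E$. Its underlying stable $\infty$-category is the stable envelope $\St(E)$ of \cite{Kle22}, by \cite[Corollary 7.4.12]{BCKW19}. We write $\U(E)$ for $\U(\D(E))$, and note that $E$ is Ext-finite exactly when $\D(E)$ is proper.

A \emph{heart structure} \cite{Sau23} on a stable $\infty$-category $\cC$ is a pair of extension-closed full subcategories $\cC_{\ge0}$ and $\cC_{\le0}$, closed under finite colimits and finite limits respectively, such that each object $c$ admits a map from an object of $\cC_{\le0}$ with cofibre in $\cC_{\ge1}$. Here $\cC_{\ge n}=\Sigma^n\cC_{\ge0}$ and $\cC_{\le n}=\Sigma^n\cC_{\le0}$. The structure is \emph{bounded} if each object lies in some $\cC_{\ge-n}\cap\cC_{\le n}$, and its \emph{heart} is $\cC^\heartsuit=\cC_{\ge0}\cap\cC_{\le0}$.

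\begin{theorem}[Saunier \cite{Sau23}, Saunier--Winges \cite{SW25}]\label{thm:heart}
If $\cC$ carries a bounded heart structure, then $\cC^\heartsuit$ is a weakly idempotent complete exact $\infty$-category and $\St(\cC^\heartsuit)\to\cC$ is an equivalence.
\end{theorem}

\begin{remark}\label{rem:real}
Let $\cC$ be a pretriangulated dg category and let $\cH\subseteq\cC$ be an extension-closed full subcategory with coconnective mapping complexes. Then $E=H^0(\cH)$ is an ordinary exact category, and the functor $\St(E)\to\cC$ has a natural $k$-linear model. Indeed, let $\tau\cH$ be obtained by truncating the mapping complexes to degrees $\le0$. Then $\tau\cH\to E$ is a quasi-equivalence, and we have dg functors
\[ \D(E)\longleftarrow\Tw(\tau\cH)/\mathrm{Ac}\longrightarrow\Tw(\cC)/\{\text{zero objects}\}\longleftarrow\cC, \]
natural in $(\cC,\cH)$, of which the outer two are quasi-equivalences.
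\end{remark}

Finally, an extension-closed full subcategory $A$ of an exact $\infty$-category $E$ is \emph{left-special} if, for every projection $e\twoheadrightarrow a$ in $E$ with $a\in A$, there is a map $a'\to e$ such that the composite $a'\to a$ is a projection in $A$. The dual notion is \emph{right-special}. If $A$ has both properties and is closed under retracts, then $A\subseteq E$ is a \emph{Keller inclusion}. A \emph{Keller sequence} consists of a Keller inclusion and its cofibre in exact $\infty$-categories.

\begin{theorem}[{Harpaz--Marlowe \cite[\S3.4]{HM26}}]\label{thm:hm}
Let $A\subseteq E$ be a Keller inclusion of weakly idempotent complete exact $\infty$-categories, with cofibre $B$. Then $E\to B$ is essentially surjective, and $\St(A)\to\St(E)\to\St(B)$ is a Verdier sequence.
\end{theorem}

\section{Proper models}\label{sec:proper}

\subsection{Frames}\label{sec:frames}

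The following notion drops the decomposition axiom of a bounded heart structure, and adds an orthogonality condition which will force the eventual heart to be an ordinary category.

\begin{definition}
A \emph{frame} on a pretriangulated dg category $\cC$ is a pair of classes of objects $\cC_{\ge0}$ and $\cC_{\le0}$. Both are required to contain the zero objects and to be closed under isomorphisms and extensions, the first to be closed under $\Sigma$ and the second under $\Sigma^{-1}$. We further require:
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} $\hom(x,y)$ is coconnective for all $x\in\cC_{\ge0}$ and $y\in\cC_{\le0}$;
\item\label{F2} every object lies in $\cC_{\ge-n}\cap\cC_{\le n}$ for some $n\ge0$.
\end{enumerate}
We again write $\cC^\heartsuit=\cC_{\ge0}\cap\cC_{\le0}$. A morphism of framed categories is a dg functor which preserves both classes, and $\PFr$ is the category of proper framed categories.
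\end{definition}

\begin{remark}\label{rem:frames}
The following ways of producing frames are immediate from the definition.
\begin{enumerate}
\item Two sets of objects $S^+$ and $S^-$ generate a pair of classes with the required closure properties. It suffices to check \ref{F1} for $x\in S^+$ and $y\in S^-$, and to check \ref{F2} on objects which generate $\cC$ under shifts and extensions.
\item A frame restricts to any full pretriangulated subcategory. The union of a sequence of fully faithful morphisms of framed categories is framed by the unions of the two classes.
\item\label{item:refine} If $p\colon\cC\to\cB$ is any dg functor between framed categories, then $\cC_{\ge0}\cap p^{-1}\cB_{\ge0}$ and $\cC_{\le0}\cap p^{-1}\cB_{\le0}$ form a frame on $\cC$, which $p$ preserves. We call it the \emph{refinement along $p$}.
\end{enumerate}
\end{remark}

By a \emph{block} we mean a proper framed category $\cV$ together with a non-zero object $w\in\cV^\heartsuit$. All our categories will be built by attaching blocks.

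\begin{construction}\label{con:attach}
Let $(\cV,w)$ be a block, let $\cC$ be a proper framed category, and let $(m_i)_{i\in I}$ be a family of objects of $\cC_{\ge0}$. Take a copy $\cV_i$ of $\cV$ for each $i$, and write $v_i$ for the copy of an object $v\in\cV$. Form the dg category which contains $\cC$ and the $\cV_i$ as full subcategories, has no other objects, and has
\[ \hom(v_i,c)=\hom_\cC(m_i,c)\otimes\hom_\cV(v,w),\qquad \hom(c,v_i)=0,\qquad\hom(v_i,v'_j)=0 \]
for $c\in\cC$ and $i\neq j$. Let $\cC'$ be the category of twisted complexes over it. We say that $\cC'$ is obtained by \emph{attaching $\cV$ along the $m_i$}. The element $\id\otimes\id$ is a closed morphism $u_i\colon w_i\to m_i$.

The bimodule $\hom(v_i,c)$ is free on $u_i$. To extend a dg functor $g\colon\cC\to\Tw(\cB)$ to $\cC'$, it is therefore enough to give dg functors $h_i\colon\cV\to\Tw(\cB)$ and closed morphisms $h_i(w)\to g(m_i)$ of degree zero.
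\end{construction}

\begin{lemma}\label{lem:attach}
In Construction \ref{con:attach}, the category $\cC'$ is proper, and $\cC'/\cC$ is equivalent to the direct sum of the $\cV_i$. Moreover, the sets
\[ S^+=\cC_{\ge0}\cup\bigcup_i(\cV_i)_{\ge0}\cup\{\fib(u_i)\}_{i\in I},\qquad S^-=\cC_{\le0}\cup\bigcup_i(\cV_i)_{\le0} \]
generate a frame on $\cC'$.
\end{lemma}
\begin{proof}
Properness is clear from the formulas. The second claim holds since $\cC$ and the $\cV_i$ generate $\cC'$ and $\hom(\cC,\cV_i)=0$. Condition \ref{F2} holds on these generators, so it remains to check \ref{F1}.

For $x\in\cC_{\ge0}$ this is clear. For $x=v_i$ with $v\in\cV_{\ge0}$, the only new case is $y\in\cC_{\le0}$, where $\hom(x,y)=\hom(m_i,y)\otimes\hom(v,w)$ is a tensor product of coconnective complexes. Finally let $x=\fib(u_i)$. If $y\in(\cV_j)_{\le0}$ then $\hom(x,y)\simeq\hom(w_i,y)$ is coconnective. If $y\in\cC_{\le0}$ then
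\[ \hom(x,y)\simeq\hom(m_i,y)\otimes\cofib\big[k\to\hom(w,w)\big]. \]
The second factor is coconnective, because $\hom(w,w)$ is so and $\id_w$ is non-zero in cohomology.
\end{proof}

We always equip $\cC'$ with this frame. Thus $w_i$ lies in $(\cC')^\heartsuit$ and $\fib(u_i)$ lies in $\cC'_{\ge0}$.

\subsection{A complex on three vertices}\label{sec:quiver}

Our first block does not have vanishing motive. It does, however, admit a motivic equivalence to a product of copies of $\Tw(k)$ which kills its distinguished object, and this will be enough.

Let $\Lambda$ be the $k$-linear category with objects $e_1,e_2,e_3$, generated by arrows
\[ \alpha,\alpha'\colon e_1\to e_2,\qquad\beta,\beta'\colon e_2\to e_3,\qquad\gamma\colon e_1\to e_3 \]
subject to the relations $\beta\alpha=\beta'\alpha'=0$. This is Bondal's quiver (see \cite{Kuz13}) with one additional arrow $\gamma$. Put $\cW=\Tw(\Lambda)$, and let $w\in\cW$ be the complex
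\[
e_1\xrightarrow{\left(\begin{smallmatrix}\alpha\\0\end{smallmatrix}\right)}
e_2\oplus e_1\xrightarrow{\left(\begin{smallmatrix}\beta&\gamma\\0&\alpha'\end{smallmatrix}\right)}
e_3\oplus e_2\xrightarrow{\left(\begin{smallmatrix}0&\beta'\end{smallmatrix}\right)}e_3
\]
placed in degrees $0$ to $3$. For a set $J$, let $kJ$ denote the $k$-linear category with set of objects $J$ whose only morphisms are the multiples of the identities.

\begin{lemma}\label{lem:quiver}
There is a frame on $\cW$ for which $(\cW,w)$ is a block. Furthermore, there is a motivic equivalence $\rho\colon\cW\to\Tw(k\{1,2,3\})$ with $\rho(w)\cong0$.
\end{lemma}
\begin{proof}
The object $w$ is non-zero, since its differential lies in the radical of $\Lambda$. We claim that $\hom(w,w)$ is coconnective. There are no non-zero morphisms $e_i\to e_j$ for $i>j$. Hence this complex vanishes in degrees $\le-2$, and an element of degree $-1$ consists of three scalars $\nu_1,\nu_2,\nu_3$, where $\nu_j$ maps the copy of $e_j$ in degree $j$ to the copy in degree $j-1$. The differential of this element has components $\nu_1\alpha+\nu_2\alpha'$ and $\nu_2\beta+\nu_3\beta'$, which vanish only if every $\nu_j$ does. This proves the claim. The complexes $\hom(e_j,w)$, $\hom(w,\Sigma^{-3}e_j)$ and $\hom(e_i,\Sigma^{-3}e_j)$ have no terms in negative degrees. So the sets
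\[ S^+=\{w,e_1,e_2,e_3\},\qquad S^-=\{w,\Sigma^{-3}e_1,\Sigma^{-3}e_2,\Sigma^{-3}e_3\} \]
generate a frame with $w\in\cW^\heartsuit$.

Now consider the following three representations of $\Lambda$, in which the arrows not listed act by zero:
\begin{itemize}
\item dimension vector $(1,1,0)$, with $\alpha=\alpha'=1$;
\item dimension vector $(0,1,1)$, with $\beta=\beta'=1$;
\item dimension vector $(1,1,1)$, with $\alpha=\beta'=\gamma=1$.
\end{itemize}
The first two send $w$ to shifts of the split exact sequence $k\to k^2\to k$. The third sends it to the complex
\[
k\xrightarrow{\left(\begin{smallmatrix}1\\0\end{smallmatrix}\right)}
k^2\xrightarrow{\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)}
k^2\xrightarrow{\left(\begin{smallmatrix}0&1\end{smallmatrix}\right)}k,
\]
which is also exact. Together they define a dg functor $\rho$ with $\rho(w)\cong0$. The $e_j$ form a full exceptional collection, so $\U(\cW)\simeq\mathbf 1^{\oplus3}$, and $\U(\rho)$ is given by the matrix of the three dimension vectors. This matrix has determinant $1$.
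\end{proof}

\subsection{The factorisation}\label{sec:factor}

We can now prove the main technical result of the paper.

\begin{proposition}\label{prop:factor}
Let $\cC_0$ be a proper framed category, let $\cB$ be any dg category, and let $f\colon\cC_0\to\cB$ be a dg functor. Then the composite $\cC_0\to\cB\subseteq\Tw(\cB)$ factors as
\[ \cC_0\xrightarrow{\ j\ }\cC\xrightarrow{\ p\ }\Tw(\cB), \]
where $j$ is a fully faithful morphism in $\PFr$ and a motivic equivalence, and $p$ is a Karoubi projection. The factorisation is functorial in $f$, and $\cC^\heartsuit$ contains a non-zero object.
\end{proposition}
\begin{proof}
Let $L$ be the finite-dimensional complex $\hom_\cW(w,w)$. Since $w$ is non-zero, we may choose a chain map $\epsilon\colon L\to k$ with $\epsilon(\id_w)=1$.

We construct increasing sequences of proper framed categories $\cG_n$ and of sets $J_n$, together with compatible dg functors
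\[ g_n\colon\cG_n\to\cT_n:=\Tw(\cB\sqcup kJ_n). \]
We start from $\cG_0=\cC_0$, $J_0=\emptyset$ and $g_0=f$. Given the $n$-th stage, let $I_n$ be the set of all triples $i=(m,t,s)$, where $m\in(\cG_n)_{\ge0}$, $t\in\cT_n$, and $s\colon L\otimes t\to g_n(m)$ is a closed morphism of degree zero. Let $\cG_{n+1}$ be obtained by attaching one copy of $\cW$ for each such triple, along its object $m$. Put $J_{n+1}=J_n\sqcup(I_n\times\{1,2,3\})$, and let $\rho_i\colon\cW\to\cT_{n+1}$ be the functor $\rho$ placed at the three new objects indexed by $i$. We extend $g_n$ to $\cG_{n+1}$ using the functors
\[ h_i(v)=\big(\hom_\cW(w,v)\otimes t\big)\oplus\rho_i(v) \]
and the morphisms $(s,0)\colon h_i(w)=(L\otimes t)\oplus\rho_i(w)\to g_n(m)$. Let $g\colon\cG\to\cT=\Tw(\cB\sqcup kJ)$ be the union over $n$. It has the following property:
\begin{itemize}
\item[($*$)] for all $m\in\cG$, $t\in\cT$ and $s\colon L\otimes t\to g(m)$, there are a morphism $u\colon x\to m$ in $\cG$ and an isomorphism $g(x)\cong L\otimes t$ which identifies $g(u)$ with $s$.
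\end{itemize}
Indeed, by \ref{F2} we may shift the data so that $m\in\cG_{\ge0}$. They then define an element $i$ of some $I_n$, and since $\rho_i(w)\cong0$ we can take $u=u_i$.

We claim that $g$ is a Karoubi projection. Its image is dense by ($*$), because $t$ is a retract of $L\otimes t$. Write $\bar g$ for the induced functor on $H^0(\cG)/\ker g$. To see that $\bar g$ is full, let $\phi\colon g(c)\to g(c')$ be a morphism, and apply ($*$) to
\[ m=(L\otimes c)\oplus c',\qquad t=g(c),\qquad s=\big(\id,\ \phi\circ(\epsilon\otimes\id)\big). \]
We obtain a span $L\otimes c\leftarrow x\to c'$ whose left leg is inverted by $g$, and so is invertible in the Verdier quotient. The resulting composite $c\to L\otimes c\cong x\to c'$, whose first map is induced by $\id_w\in L$, is sent to $\phi$.

Faithfulness follows formally. Suppose that $\bar g(\psi)=0$ for a morphism $\psi\colon c\to c'$, and let $\iota\colon c'\to\cofib(\psi)$ be the canonical map. Then $\bar g(\iota)$ has a retraction, which by fullness has the form $\bar g(r)$. As $\bar g$ kills no non-zero object, $r\iota$ is invertible. Since $\iota\psi=0$, we conclude that $\psi=0$.

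Now let $\cT'\subseteq\cT$ consist of the objects whose component in $\Tw(kJ)$ is acyclic, so that the projection $\cT'\to\Tw(\cB)$ is a quasi-equivalence. We define $\cC=g^{-1}(\cT')$, with the frame restricted from $\cG$, and we let $p$ be the composite $\cC\to\cT'\to\Tw(\cB)$. The category $\cC$ contains $\cC_0$ and $\ker g$. The functor $\cC\to\cT'$ is fully faithful modulo $\ker g$, and has dense image by ($*$). So $p$ is a Karoubi projection with kernel $\ker g$.

To see that $j$ is a motivic equivalence, consider the maps
\[ \fib\U(f)\longrightarrow\fib\U(p)\longrightarrow\fib\U(g). \]
The second is an equivalence, since both sides are $\U(\ker g)$. By Lemma \ref{lem:attach}, the functor $\cG_{n+1}/\cG_n\to\cT_{n+1}/\cT_n$ is a direct sum of copies of $\rho$, and hence a motivic equivalence. Thus $\fib\U(g_n)\to\fib\U(g_{n+1})$ is an equivalence for every $n$, and passing to the colimit shows that the composite above is an equivalence. So the first map is an equivalence, and therefore so is $\U(j)$.

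A commutative square from $f$ to $f'$, whose source component is a morphism of framed categories, inductively sends triples to triples. It therefore induces compatible functors on all the $\cG_n$ and $\cT_n$, which may send several blocks to the same block. This gives functoriality. Finally, the triple $i=(0,0,0)\in I_0$ provides a non-zero object $w_i\in\cG^\heartsuit$ with $g(w_i)\cong0$, and this object lies in $\cC^\heartsuit$.
\end{proof}

Taking both $\cC_0$ and $\cB$ to be zero, we obtain the promised phantom.

\begin{corollary}\label{cor:phantom}
There is a block $(\cP,w)$ with $\U(\cP)\simeq0$.
\end{corollary}

We fix such a block for the rest of the paper. By Lemma \ref{lem:attach}, attaching copies of $\cP$ to a proper framed category does not change its motive.

For a dg category $\cD$, let $\cD^\N$ be the dg category of formal direct sums $\bigoplus_{a\in S}d_a$ with $S\subseteq\N$, whose mapping complexes are $\prod_a\bigoplus_b\hom(d_a,d'_b)$. It contains $\cD$ as a full subcategory. The endofunctor $F(d)=\bigoplus_\N d$ satisfies $F\cong\id\oplus F$, so that $\U(\cD^\N)\simeq0$. Let $\cD^\natural$ be the thick subcategory of $\Tw(\cD^\N)$ generated by $\cD$. Then $\cD\to\cD^\natural$ is a natural Morita equivalence.

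\begin{corollary}\label{cor:N}
There are a functor $N\colon\dgcat\to\PFr$ and a natural Karoubi projection $N(\cD)\to\cD^\natural$ which is a motivic equivalence.
\end{corollary}
\begin{proof}
Apply Proposition \ref{prop:factor} to the functor $0\to\cD^\N$. We obtain a Karoubi projection $p\colon\cC\to\Tw(\cD^\N)$ whose source and target both have vanishing motive, so that $\U(\ker p)\simeq0$. Put $N(\cD)=p^{-1}(\cD^\natural)$, with the restricted frame. The functor $N(\cD)\to\cD^\natural$ has kernel $\ker p$ and is fully faithful modulo this kernel. Its image is dense, because a dense triangulated subcategory contains $t\oplus\Sigma t$ for every object $t$. It is therefore a Karoubi projection whose kernel has vanishing motive.
\end{proof}

\section{Motives of exact categories}\label{sec:exact}

\subsection{From frames to heart structures}\label{sec:hearts}

\begin{lemma}\label{lem:heart}
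Let $\cC$ be a proper framed category. Suppose that every $m\in\cC_{\ge0}$ admits a morphism $x\to m$ with $x\in\cC^\heartsuit$ and with fibre in $\cC_{\ge0}$. Then the frame is a bounded heart structure, $E=H^0(\cC^\heartsuit)$ is an Ext-finite exact category, and the functor $\D(E)\to\cC$ of Remark \ref{rem:real} is an equivalence.
\end{lemma}
\begin{proof}
The closure properties and boundedness are part of the definition of a frame. We show by induction on $n\ge-1$ that every $c\in\cC_{\ge-n}$ admits a map $c\to y$ with $y\in\cC_{\ge1}$ and with fibre in $\cC_{\le0}$. For $n=-1$ take $y=c$. For $n\ge0$, the hypothesis provides a triangle
\[ \Sigma^{-n}x\to c\to c' \]
with $x\in\cC^\heartsuit$ and $c'\in\cC_{\ge1-n}$. Choose $c'\to y$ by the inductive hypothesis. The fibre of $c\to y$ is an extension of $\fib(c'\to y)$ by $\Sigma^{-n}x$, and so lies in $\cC_{\le0}$.

The frame is thus a bounded heart structure. By \ref{F1} its heart is an ordinary category, and Theorem \ref{thm:heart} gives the equivalence. Finally, $E$ is Ext-finite because $\cC$ is proper.
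\end{proof}

\begin{proposition}\label{prop:X}
There are a functor $X\colon\PFr\to\PFr$ and a natural fully faithful motivic equivalence $\cC\to X(\cC)$ such that $X(\cC)$ satisfies the hypothesis of Lemma \ref{lem:heart}.
\end{proposition}
\begin{proof}
Put $X_0=\cC$, and let $X_{n+1}$ be obtained from $X_n$ by attaching one copy of $\cP$ along every object of $(X_n)_{\ge0}$. Let $X(\cC)$ be the union. It is proper and framed, and it has the same motive as $\cC$, by Lemma \ref{lem:attach} and Corollary \ref{cor:phantom}. Every $m\in X(\cC)_{\ge0}$ lies in some $(X_n)_{\ge0}$, and the morphism $u_m\colon w_m\to m$ in $X_{n+1}$ is as required. A morphism $f$ of framed categories extends to each stage by sending the block attached along $m$ identically to the block attached along $f(m)$. This extension preserves the generators of the frames.
\end{proof}

We thus obtain a functor
\[ H\colon\PFr\to\Ex,\qquad H(\cC)=H^0\big(X(\cC)^\heartsuit\big), \]
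together with a natural zig-zag of motivic equivalences between $\D(H(\cC))$ and $\cC$. In particular, $H$ preserves motivic equivalences.

\subsection{Motives as a localisation}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $W$ denote the motivic equivalences. The functor $\D$ induces an equivalence of $\infty$-categories
\[ \Ex[W^{-1}]\xrightarrow{\ \simeq\ }\dgcat[W^{-1}]\simeq\Mot. \]
\end{theorem}
\begin{proof}
We show that $R=H\circ N\colon\dgcat\to\Ex$ induces an inverse. Combining the zig-zag above with Corollary \ref{cor:N}, we obtain a natural zig-zag of motivic equivalences between $\D(R(\cD))$ and $\cD$. Hence $R$ preserves motivic equivalences, and $\D\circ R$ induces the identity of $\dgcat[W^{-1}]$.

For the other composite, let $E\in\Ex$ and put $\cD=\D(E)$. The category $\cD^\natural$ is proper. It carries a natural frame, generated by the retracts of bounded complexes over $E$ concentrated in degrees $\le0$ and in degrees $\ge0$ respectively. Here \ref{F1} holds because objects of $E$ have no negative extensions in $\cD$, and \ref{F2} holds because every object is a retract of a bounded complex.

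The functor $N(\cD)\to\cD^\natural$ need not preserve frames. We therefore let $N'(E)$ be the dg category $N(\cD)$ equipped with the refinement of its frame along this functor, as in Remark \ref{rem:frames}\eqref{item:refine}. Then
\[ \cD^\natural\longleftarrow N'(E)\longrightarrow N(\cD) \]
are morphisms in $\PFr$ and motivic equivalences, the second being the identity on underlying dg categories. Applying $H$, and noting that $E$ maps to the heart of $\cD^\natural$, we obtain natural exact functors
\[ E\longrightarrow H(\cD^\natural)\longleftarrow H(N'(E))\longrightarrow H(N(\cD))=R(\D(E)). \]
The last two are motivic equivalences. The first induces a functor
\[ \D(E)\to\D(H(\cD^\natural))\simeq X(\cD^\natural) \]
which restricts to the inclusion on $E$. By the universal property of the stable envelope, its underlying exact functor is the inclusion of $\cD$. It is therefore a Morita equivalence onto $\cD^\natural$, and so a motivic equivalence by Proposition \ref{prop:X}.

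Thus $R\circ\D$ induces the identity of $\Ex[W^{-1}]$. The identification with $\Mot$ is Theorem \ref{thm:rsw}.
\end{proof}

\subsection{Keller sequences}\label{sec:keller}

By Theorem \ref{thm:hm}, Keller sequences give rise to fibre sequences of motives. We now prove the converse.

\begin{theorem}\label{thm:keller}
For every dg functor $f$ there is a Keller sequence $A\to E\to B$ of Ext-finite exact categories such that $\U(E)\to\U(B)$ is equivalent to $\U(f)$. Consequently, every fibre sequence in $\Mot$ is equivalent to the image of such a Keller sequence.
\end{theorem}
\begin{proof}
By Corollary \ref{cor:N} we may replace $f$ by $N(f)$. By Proposition \ref{prop:factor} we may then replace it by a Karoubi projection $p\colon\cC\to\cB$ between proper framed categories. After refining the frame of $\cC$ along $p$, we may assume that $p$ preserves frames.

We describe three operations on Karoubi projections of this kind. Each of them only attaches copies of $\cP$, and so does not change $\U(p)$.

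(a) For each $m\in\cC_{\ge0}$, attach a copy of $\cP$ to $\cC$ along $m$ and a copy of $\cP$ to $\cB$ along $p(m)$. Extending $p$ by the identity on these copies gives a morphism of framed categories $p'\colon\cC'\to\cB'$ with dense image. To see that $p'$ is a Karoubi projection, we check on generators that $H^0(\cC')/\ker p\to H^0(\cB')$ is fully faithful. Morphisms from $x$ to $y$ in the quotient are given by the filtered colimit of $H^*\hom(x,y')$ over the maps $y\to y'$ with cofibre in $\ker p$. If $y$ lies in a new block, then $\hom(\ker p,y)\simeq0$, and there is nothing to check. If $y\in\cC$, then so does each $y'$. For $x\in\cC$ the claim is then the hypothesis on $p$, and for $x=v_m$ the colimit is
\[ \operatorname*{colim}_{y'}H^*\hom(m,y')\otimes H^*\hom(v,w)\cong H^*\hom(p(m),p(y))\otimes H^*\hom(v,w), \]
as required.

(b) For each $m\in\cC_{\ge0}$, attach a copy of $\cP$ to $\cC$ along $m$. Leave $\cB$ unchanged, extend $p$ by zero on the new blocks to a functor $p'$, and refine the frame of $\cC'$ along $p'$. The quotient of $\cC'$ by the new blocks is $\cC$, so $p'$ is again a Karoubi projection. The refined classes contain those of $\cC$, and $w_m$ lies in $(\cC')^\heartsuit\cap\ker p'$. Moreover, suppose that $q\colon m\to a$ is a morphism in $\cC$ with $a\in\ker p$ and $\fib(q)\in\cC_{\ge0}$. Then $\fib(q\circ u_m)$ is an extension of $\fib(q)$ by $\fib(u_m)$, and it is killed by $p'$. It therefore lies in the refined class $\cC'_{\ge0}$.

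(c) The dual of (b): apply (b) to $p^{\mathrm{op}}$, with the two classes of each frame interchanged and with the block $(\cP^{\mathrm{op}},w)$, and pass back to opposites.

Perform (a), (b) and (c) in turn, countably many times, and take the union. We keep the notation $p\colon\cC\to\cB$ for the result. It is again a Karoubi projection in $\PFr$, and it represents $\U(f)$. Put $\cA=\ker p$, with the restricted frame. The hypothesis of Lemma \ref{lem:heart} holds for $\cC$ by (a), and for $\cA$ by (b) with $q=\id$. Hence $E=H^0(\cC^\heartsuit)$ and $A=H^0(\cA^\heartsuit)$ are weakly idempotent complete Ext-finite exact categories, with derived categories $\cC$ and $\cA$.

The subcategory $A=E\cap\ker p$ is closed under extensions and retracts in $E$. Let $q\colon e\twoheadrightarrow a$ be a projection in $E$ with $a\in A$. By (b) there is a map $u\colon a'\to e$ with $a'\in A$ and $\fib(qu)\in\cC_{\ge0}$. This fibre also lies in $\cC_{\le0}$ and in $\ker p$, so $qu$ is a projection in $A$. Thus $A$ is left-special. Dually it is right-special by (c), and so $A\subseteq E$ is a Keller inclusion.

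Let $B$ be its cofibre in exact $\infty$-categories. By Theorem \ref{thm:hm} we have $\St(B)\simeq\cC/\cA$, which is a dense subcategory of $\cB$. An exact $\infty$-category embeds in its stable envelope as an extension-closed full subcategory \cite{Kle22}, and $E\to B$ is essentially surjective. So $B$ is the full subcategory of $\cC/\cA$ on the objects $p(e)$ with $e\in E$. These objects lie in $\cB^\heartsuit$, and hence $B$ is an ordinary $k$-linear exact category by \ref{F1}. Remark \ref{rem:real} then gives a $k$-linear equivalence $\D(B)\simeq\cC/\cA$ under $\D(E)\simeq\cC$. As $\cB$ is proper, $B$ is Ext-finite, and $\U(E)\to\U(B)$ is equivalent to $\U(p)$.

The last claim follows from Theorem \ref{thm:rsw}, since a fibre sequence is determined by its second map.
\end{proof}

\subsection{Consequences for K-theory}\label{sec:K}

\begin{corollary}\label{cor:K}
For every $\K(k)$-module spectrum $M$ there is an idempotent complete Ext-finite exact category $E$ with $\K(E)\simeq M$. In particular, every sequence of abelian groups $(A_n)_{n\in\mathbb Z}$ occurs as $(\K_n(E))_{n\in\mathbb Z}$ for such an $E$.
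\end{corollary}
\begin{proof}
The unit $\mathbf 1\in\Mot$ is compact and has endomorphism ring spectrum $\K(k)$. Hence the motive $M\otimes_{\K(k)}\mathbf 1$ has K-theory $M$. By Theorem \ref{thm:main} it is the motive of an Ext-finite exact category, and idempotent completion changes neither the motive nor Ext-finiteness. For the second claim, the connective ring spectrum $\K(k)$ maps to its zeroth truncation $\mathbb Z$, so that $\bigoplus_n\Sigma^nA_n$ is a $\K(k)$-module.
\end{proof}

Since $E$ is idempotent complete, the groups $\K_n(E)$ for $n\ge0$ are those defined by Quillen. Theorem \ref{thm:main} also says that localising invariants can be compared on Ext-finite exact categories alone.

\begin{corollary}
Let $F$ and $G$ be filtered colimit preserving localising invariants of dg categories over $k$, with values in a presentable stable $\infty$-category. Then restriction along $\D$ induces an equivalence between the space of natural transformations $F\Rightarrow G$ and the space of natural transformations between their restrictions to $\Ex$. A natural transformation is an equivalence as soon as its restriction is.
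\end{corollary}
\begin{proof}
Both $F$ and $G$ factor through $\Mot$, and restriction along a Dwyer--Kan localisation is fully faithful.
\end{proof}

\begin{remark}
The Euler form of $R(\cD)$ vanishes identically, as it must whenever $\K_0$ is divisible or torsion. Indeed, $\K_0(X(N(\cD)))$ is generated by the objects of $N(\cD)$, and $N(\cD)$ is a full subcategory of a proper category with vanishing motive. Our models are also very far from being finitely generated. We do not address which motives arise from proper dg categories with a single generator.
\end{remark}

\end{document}
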